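\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\conj}{conj}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\title[Real double Hurwitz numbers and linear congruences]
{Real double Hurwitz numbers with real positive branch points
and linear congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the correspondence theorems of Guay-Paquet,
Markwig and Rau for real double Hurwitz numbers with real positive branch
points. The complex covers with a given monodromy graph are parametrized by
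one residue for each bounded edge. In these coordinates, a cover is real if
and only if it solves a system of linear congruences attached to some
automorphism of the graph. The disjoint union of the solution sets gives the
count with real structures, and their union gives the count without.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we simplify the proof that real double Hurwitz numbers with
positive simple branch points agree with their tropical counterparts.

Double Hurwitz numbers enumerate covers of $\PP^1$ of genus $g$ whose
branching is simple, apart from prescribed profiles $\mu$ over $0$ and $\nu$
over $\infty$. Cavalieri, Johnson and Markwig \cite{CJM10} wrote them as
weighted sums over monodromy graphs, or equivalently over tropical covers.
There are two real versions: $\tilde H_g(\mu,\nu)$ counts covers equipped
with a real structure, and $H_g(\mu,\nu)$ counts covers that admit one. For
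positive simple branch points, Guay-Paquet, Markwig and Rau \cite{GMR15}
proved
\[
 \tilde H_g(\mu,\nu)=\tilde H_g^{\trop}(\mu,\nu)
 \qquad\text{and}\qquad
 H_g(\mu,\nu)=H_g^{\trop}(\mu,\nu),
\]
where the right-hand sides are weighted counts of colored monodromy graphs.

Their proof of the first equality classifies the involutions that invert a
permutation, and then computes eight real cut and join multiplicities. The
second equality takes five more lemmas, which decide when two involutions
fit the same monodromy. Markwig and Rau \cite{MR15} recovered the first
equality from a much more general theorem. It is proved by gluing surfaces
with involution, and to apply it one must evaluate a local real Hurwitz
number for each type of vertex. The difference $\tilde H_g-H_g$ can also be
obtained separately, from Rau's description of the covers with automorphisms
in terms of hyperelliptic curves \cite[section 2]{Rau19}.

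Both existing proofs build a cover and its involution together. We first put
coordinates on all \emph{complex} covers with a given graph: a twist $t_e$
modulo the weight of $e$ for every bounded edge $e$. Complex conjugation
reads the cycles of the monodromy backwards, so a real structure inducing
the graph automorphism $\iota$ exists precisely when congruences of the form
\[
 t_e+t_{\iota e}=\text{constant}
\]
hold. The coloring rules say that this system is solvable, the multiplicity
counts its solutions, and the correction terms for $H_g$ count common
solutions of two such systems. We therefore need no real cut and join
analysis, no local Hurwitz numbers and no hyperelliptic curves. The only
outside input is the classical dictionary between covers and permutations.

Several ingredients are known. The description of real structures by
permutations is that of \cite{Cad05,GMR15}, with loops chosen as in
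\cite{Joh13}, and the graph of a tuple is from \cite{CJM10}. The twists are
a combinatorial form of the $w$ ways to glue covers along a circle of degree
$w$, familiar from \cite{BBM11} and from cylinder decompositions of flat
surfaces (see e.g.\ \cite{GM16}). The closest earlier argument is
\cite{MR15}, where the edge factors of the multiplicity already arise from
gluings compatible with an involution. The contribution here is to compute
conjugation in twist coordinates (lemma \ref{lem-real}) and to read off both
theorems from that one formula.

Section \ref{sec-real} recalls the two counts. In section \ref{sec-trop}, we
define their tropical versions, introduce the twists and prove the two
theorems.

\section{Real double Hurwitz numbers}\label{sec-real}

Throughout, $\mu$ and $\nu$ are partitions of $d$ with $\ell(\mu)$ and
$\ell(\nu)$ parts, and $g\geq0$. As in the correspondence theorems of
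\cite{GMR15}, we assume that $r:=2g-2+\ell(\mu)+\ell(\nu)$ is positive. We
fix real numbers $0<p_1<\dots<p_r$.

\begin{definition}[Real double Hurwitz numbers]
A \emph{cover} is a holomorphic map $\pi:C\to\PP^1$ of degree $d$ from a
connected compact Riemann surface of genus $g$, with profiles $\mu$ over $0$
and $\nu$ over $\infty$, simply branched over the $p_i$ and unbranched
elsewhere. A \emph{real structure} is a smooth involution $\varphi$ of $C$
with $\pi\circ\varphi=\conj\circ\pi$. The number $\tilde H_g(\mu,\nu)$
counts pairs $(\pi,\varphi)$ up to isomorphism, with weight
$1/|\Aut(\pi,\varphi)|$. The number $H_g(\mu,\nu)$ counts the covers that
admit a real structure up to isomorphism, with weight $1/|\Aut(\pi)|$.
\end{definition}

Let $\rho(\pi)$ be the number of real structures of $\pi$. The group
$\Aut(\pi)$ acts on them by conjugation, with stabilizers
$\Aut(\pi,\varphi)$. Hence, as in \cite[section 2]{Rau19},
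\begin{equation}\label{eq-rho}
 \tilde H_g(\mu,\nu)=\sum_{[\pi]}\frac{\rho(\pi)}{|\Aut(\pi)|},
 \qquad
 H_g(\mu,\nu)=\sum_{[\pi]}\frac{\min(1,\rho(\pi))}{|\Aut(\pi)|},
\end{equation}
where the sums run over all isomorphism classes of covers.

By a \emph{tuple} we mean a sequence $\sigma=(\sigma_0,\dots,\sigma_r)$ of
permutations of a set of $d$ \emph{letters}, generating a transitive group,
such that $\sigma_0$ and $\sigma_r$ have cycle types $\mu$ and $\nu$ and
each $\tau_i:=\sigma_i\sigma_{i-1}^{-1}$ is a transposition. An isomorphism
$\sigma\to\sigma'$ is a bijection $\gamma$ of letters with
$\gamma\sigma_i\gamma^{-1}=\sigma_i'$ for all $i$. We set
$\bar\sigma:=(\sigma_0^{-1},\dots,\sigma_r^{-1})$, which is again a tuple.

\begin{lemma}\label{lem-tuples}
Isomorphism classes of covers correspond bijectively to isomorphism classes
of tuples, with the same automorphism groups. The real structures of a cover
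with tuple $\sigma$ correspond to the isomorphisms
$\gamma:\bar\sigma\to\sigma$ with $\gamma^2=\id$.
\end{lemma}

\begin{proof}
Let $P=\{0,p_1,\dots,p_r,\infty\}$. By the Riemann existence theorem
\cite[Theorems 2.3.4 and 3.2.7]{Sza09}, taking the fiber over $-1$ is an
equivalence between connected finite branched covers of $\PP^1$, unbranched
outside $P$, and finite transitive $\pi_1(\PP^1\setminus P,-1)$-sets. For
$0\le i\le r$, choose a circle centered at $0$ that separates
$0,p_1,\dots,p_i$ from the rest of $P$. Let $l_i$ be the loop that runs from
$-1$ along the negative axis to this circle, follows it counterclockwise and
returns. The $l_i$ generate the fundamental group freely, and $l_0$,
$l_il_{i-1}^{-1}$, $l_r^{-1}$ are simple loops around $0$, $p_i$, $\infty$.
Taking for $\sigma_i$ the monodromy of $l_i$ gives the first claim; the
genus is $g$ by the Riemann--Hurwitz formula.

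Since $\conj\circ l_i=l_i^{-1}$, the cover $\conj\circ\pi$, with the
opposite complex structure on $C$, has tuple $\bar\sigma$. So the
diffeomorphisms $\varphi$ with $\pi\circ\varphi=\conj\circ\pi$ correspond to
the isomorphisms $\gamma:\bar\sigma\to\sigma$. The automorphism $\varphi^2$
of $\pi$ is trivial if and only if its restriction $\gamma^2$ to the fiber
is.
\end{proof}

\section{Tropical real double Hurwitz numbers and twists}\label{sec-trop}

\subsection{Monodromy graphs}

We begin with the tropical definitions of \cite{GMR15}.

\begin{definition}[Monodromy graphs]
A \emph{monodromy graph} is a connected directed graph $\Gamma$ with
$3$-valent inner vertices $1,\dots,r$, unlabeled leaves, and positive
integer edge weights $w_e$, subject to the following conditions. The edges
at leaves, called \emph{ends}, have weights $\mu$ (the in-ends) and $\nu$
(the out-ends). Every other edge is called \emph{bounded} and points from a
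smaller vertex to a larger one. At each inner vertex, the incoming and the
outgoing weights have the same sum. Isomorphisms preserve directions,
weights and the numbering of the inner vertices.
\end{definition}

The first Betti number of $\Gamma$ is $g$ by the choice of $r$. Monodromy
graphs are the same as tropical covers of the line with $r$ fixed simple
branch points, because the length of an edge is the length of its image
divided by its weight.

An inner vertex has two edges on one side, its \emph{legs}, and one on the
other, its \emph{stem}. Two edges of equal weight are \emph{twins} if they
are bounded with the same endpoints (a \emph{wiener}), or if they are ends
and the legs of one vertex (a \emph{balanced fork}). Twins are never stems.
An automorphism of $\Gamma$ can only exchange twins, so
$\Aut(\Gamma)=(\Z/2)^{W+B}$, where $W$ and $B$ count the wieners and the
balanced forks.

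We call $\Gamma$ a \emph{chain of wieners} if the legs of every inner vertex
are twins. Then $\Gamma$ is a string in which stems of weight $d$ alternate
with pairs of twins of weight $d/2$. It has $W+B-1$ bounded stems.

\begin{definition}[Tropical real double Hurwitz numbers]\label{def-trop}
A \emph{coloring} of $\Gamma$ makes each edge normal, dashed or bold, so
that every inner vertex matches a row of the following table. Even and odd
refer to weights.
\begin{center}
\begin{tabular}{l|l}
legs & stem\\ \hline
twins, both bold & normal\\
both odd, both normal & dashed\\
one odd and one even, both normal & normal\\
both even, both normal & normal
\end{tabular}
\end{center}
Twins always have the same color, so distinct colorings of $\Gamma$ are not
isomorphic. If a coloring has $E$ even bounded edges that are not bold, its
multiplicity is
\[
 \tilde m=2^{E-W-B}\prod_{\text{bold wieners }\{e,e'\}}w_e .
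\]
The multiplicity $m$ equals $\tilde m$, with two exceptions for chains of
wieners.
\begin{itemize}
\item[(a)] If $d\equiv2\pmod 4$, the coloring with dashed stems has $m=0$.
\item[(b)] If $d\equiv0\pmod 4$, call two colorings \emph{complementary} if
each pair of twins is bold in exactly one of them. Their multiplicities have
the sum $m_1+m_2=\tilde m_1+\tilde m_2-2^{W-1}$.
\end{itemize}
The numbers $\tilde H_g^{\trop}(\mu,\nu)$ and $H_g^{\trop}(\mu,\nu)$ are the
sums of $\tilde m$ and of $m$ over all monodromy graphs, up to isomorphism,
and all their colorings.
\end{definition}

\subsection{A monodromy graph and twists from a tuple}

For a nonempty word $U$ in distinct letters, let $(U)$ be the corresponding
cycle. Fixed points count as cycles. If $U$ and $V$ are disjoint words with
first letters $x$ and $y$, then
\begin{equation}\label{eq-cutjoin}
 (x\;y)\circ(U)(V)=(UV).
\end{equation}
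Hence each step from $\sigma_{i-1}$ to $\sigma_i$ in a tuple replaces two
cycles $(U)$, $(V)$ by $(UV)$, or the other way round. The words $U$ and $V$
are unique up to order, since they must begin with the two letters moved by
$\tau_i$.

\begin{construction}[The graph of a tuple]
Start with an in-end for each cycle of $\sigma_0$. For $i=1,\dots,r$, let
the edges whose cycles disappear in step $i$ stop at a vertex $i$, and let
an edge start there for each new cycle. The edges that remain after step $r$
are the out-ends. The weight of an edge is the length of its cycle.

The edges containing a given letter form a path, and the stem of a vertex
contains all letters of its legs. So the connected components of the graph
correspond to the orbits of $\langle\sigma_0,\dots,\sigma_r\rangle$. Thus
transitivity is equivalent to connectedness, and we obtain a monodromy graph
$\Gamma(\sigma)$.
\end{construction}

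Now fix a monodromy graph $\Gamma$. Order the two legs at each inner vertex
$v$ once and for all, and let $a_v$ be the weight of the first. A
\emph{marking} of a tuple $\sigma$ is an isomorphism
$\Gamma\to\Gamma(\sigma)$. It puts a cycle $z_e$ on each edge $e$ of
$\Gamma$. By \eqref{eq-cutjoin}, each inner vertex $v$ spells its three
cycles in a unique way as
\[
 U\ \text{(first leg)},\qquad V\ \text{(second leg)},\qquad
 UV\ \text{(stem)}.
\]
We call these the \emph{words at $v$}. A bounded edge $e$ from $v$ to $v'$
has a word at $v$ and a word at $v'$, and both spell $z_e$. So there is a
unique residue $t_e\in\Z/w_e$, the \emph{twist} of $e$, such that the letter
in position $j$ at $v$ is in position $j+t_e$ at $v'$, for all $j$ modulo
$w_e$. The twists form an element of
\[
 T=T(\Gamma):=\prod_{e\text{ bounded}}\Z/w_e .
\]

\begin{lemma}\label{lem-twists}
For every $t\in T$ there is a marked tuple $\sigma(t)$ with twists $t$. It
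is unique up to a unique isomorphism of marked tuples.
\end{lemma}

\begin{proof}
Each letter of a marked tuple lies on exactly one in-end $e$, and $e$ meets
an inner vertex since $\Gamma$ is connected and $r>0$. Name the letter
$(e,j)$ if it has position $j$ in the word of $e$ at that vertex.
Isomorphisms of marked tuples preserve these names. It therefore suffices to
show that there is exactly one marked tuple with twists $t$ in which each
in-end $e$ has the word $(e,1)\cdots(e,w_e)$.

Go through the vertices $v=1,\dots,r$. On reaching $v$, we know the words at
$v$ of its incoming edges. The words of its outgoing edges are then forced:
we either concatenate $U$ and $V$, or split $UV$ after $a_v$ letters. For an
outgoing bounded edge $e$, the twist $t_e$ forces the word at its other
endpoint. This proves uniqueness.

The same procedure can be run for any $t\in T$. Let $\sigma_i$ be the
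product of the cycles on the edges that have started but not stopped after
step $i$. By \eqref{eq-cutjoin} and the connectedness of $\Gamma$, this is a
marked tuple. Its words are the ones we wrote down, so its twists are $t$.
\end{proof}

\subsection{Real structures and congruences}

For $\iota\in\Aut(\Gamma)$ and an edge $e$ at an inner vertex $v$, set
\[
 c_\iota(v,e):=
 \begin{cases}
  a_v&\text{if $e$ is the stem of $v$ and $\iota$ fixes both legs of $v$,}\\
  0&\text{otherwise.}
 \end{cases}
\]
Let $T_\iota\subset T$ be the set of solutions of the system
\begin{equation}\label{eq-main}
 t_e+t_{\iota e}\equiv c_\iota(v',e)-c_\iota(v,e)\pmod{w_e}
 \qquad\text{for all bounded edges }e:v\to v'.
\end{equation}

\begin{lemma}\label{lem-real}
The real structures of the cover with tuple $\sigma(t)$ are in bijection
with the $\iota\in\Aut(\Gamma)$ such that $t\in T_\iota$.
\end{lemma}

\begin{proof}
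Let $\sigma=\sigma(t)$, with marking $e\mapsto z_e$. The markings of
$\bar\sigma$ are $e\mapsto z_{\iota e}^{-1}$, one for each
$\iota\in\Aut(\Gamma)$. We compute the twists $t'$ of such a marking.

Let $U$, $V$, $UV$ be the words of $\sigma$ at $v$, and denote reversal of a
word by a bar. If $\iota$ exchanges the legs of $v$, the new words at $v$
are $\bar V$, $\bar U$ and $\bar V\bar U=\overline{UV}$. Otherwise they are
$\bar U$, $\bar V$ and $\bar U\bar V$, and the last is $\overline{UV}$ with
every letter moved cyclically $a_v$ places forward. In both cases, the
letter in position $j$ in the old word of $\iota e$ at $v$ has position
$1-j+c_\iota(v,e)$, modulo $w_e$, in the new word of $e$. Comparing the two
endpoints of a bounded edge $e:v\to v'$ gives
\[
 t'_e=-t_{\iota e}+c_\iota(v',e)-c_\iota(v,e).
\]
So $t'=t$ if and only if $t\in T_\iota$.

An isomorphism $\gamma:\bar\sigma\to\sigma$ respects the markings for
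exactly one $\iota$. By lemma \ref{lem-twists}, a given $\iota$ arises from
exactly one $\gamma$ if $t'=t$, and from none otherwise. As $\iota^2=\id$,
the map $\gamma^2$ is an automorphism of the marked tuple $\sigma$, hence
the identity. Now apply lemma \ref{lem-tuples}.
\end{proof}

A tuple $\sigma$ with graph isomorphic to $\Gamma$ has $|\Aut(\Gamma)|$
markings. By lemma \ref{lem-twists}, $\Aut(\sigma)$ acts freely on them, and
two markings lie in one orbit exactly when they have the same twists. So
$\sigma$ is isomorphic to $\sigma(t)$ for exactly
$|\Aut(\Gamma)|/|\Aut(\sigma)|$ elements $t\in T$. With lemma
\ref{lem-real}, equation \eqref{eq-rho} becomes
\begin{equation}\label{eq-count}
 \tilde H_g(\mu,\nu)=\sum_\Gamma\frac{\sum_\iota|T_\iota|}{2^{W+B}},
 \qquad
 H_g(\mu,\nu)=\sum_\Gamma\frac{\bigl|\bigcup_\iota T_\iota\bigr|}{2^{W+B}}.
\end{equation}
Here $\Gamma$ runs over the monodromy graphs up to isomorphism, and $\iota$
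runs over $\Aut(\Gamma)$.

\subsection{The correspondence theorems}

It remains to solve the congruences.

\begin{theorem}[Correspondence theorem, with real structures]\label{thm-one}
We have $\tilde H_g(\mu,\nu)=\tilde H_g^{\trop}(\mu,\nu)$. More precisely,
the colorings of a monodromy graph $\Gamma$ correspond bijectively to the
$\iota\in\Aut(\Gamma)$ with $T_\iota\neq\emptyset$. The bold edges are those
moved by $\iota$, and $|T_\iota|=2^{W+B}\,\tilde m$.
\end{theorem}

\begin{proof}
The system \eqref{eq-main} splits into independent parts. A wiener
$\{e,e'\}$ exchanged by $\iota$ gives $t_e+t_{e'}\equiv0$, which has $w_e$
solutions. A bounded edge fixed by $\iota$ gives
$2t_e\equiv c_\iota(v',e)-c_\iota(v,e)$. If $w_e$ is odd, this has one
solution. If $w_e$ is even, it has two solutions when $c_\iota(v,e)$ and
$c_\iota(v',e)$ have the same parity, and none otherwise.

Now let the bold edges be exactly those moved by $\iota$. At each inner
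vertex $v$, exactly one row of the table in definition \ref{def-trop}
applies. It makes the odd non-bold edges normal. It makes an even non-bold
edge $e$ dashed if $e$ is the stem and the legs are odd and not bold, that
is, if $c_\iota(v,e)$ is odd. Otherwise it makes $e$ normal. These local
prescriptions agree along all bounded edges exactly when the parity
conditions above hold. So a coloring with the given bold edges exists if and
only if $T_\iota\neq\emptyset$. It is then unique, and
\[
 |T_\iota|=2^E\prod_{\text{bold wieners }\{e,e'\}}w_e=2^{W+B}\,\tilde m .
\]
Every coloring arises in this way, since bold edges come in pairs of twins.
The first formula in \eqref{eq-count} completes the proof.
\end{proof}

\begin{theorem}[Correspondence theorem, without real structures]
We have $H_g(\mu,\nu)=H_g^{\trop}(\mu,\nu)$.
\end{theorem}

\begin{proof}
By \eqref{eq-count}, it suffices to show for each $\Gamma$ that
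$2^{-W-B}\,|\bigcup_\iota T_\iota|$ is the sum of $m$ over the colorings of
$\Gamma$.

Suppose that $t\in T_\iota\cap T_\kappa$ with $\iota\neq\kappa$. Let
$D\neq\emptyset$ be the set of inner vertices whose legs are exchanged by
exactly one of $\iota$ and $\kappa$. Let $e$ be a bounded edge with
endpoints $v\in D$ and $u$. If $e$ is a leg of $v$, it belongs to a wiener,
and so $u\in D$. If $e$ is the stem of $v$, it is fixed by $\iota$ and
$\kappa$, and
\[
 c_\iota(v,e)-c_\kappa(v,e)=\pm a_v\not\equiv0\pmod{w_e}.
\]
Subtracting the two congruences for $e$ shows that
$c_\iota(u,e)\neq c_\kappa(u,e)$, and again $u\in D$. By connectedness, $D$
contains every inner vertex. Thus $\Gamma$ is a chain of wieners and
$\kappa=\iota\varepsilon$, where $\varepsilon$ exchanges all twins. For any
other graph the sets $T_\iota$ are disjoint, and theorem \ref{thm-one} gives
the claim.

Let $\Gamma$ be a chain of wieners and $k=d/2$. We have just seen that
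$T_\iota$ can meet no other solution set than $T_{\iota\varepsilon}$. The
congruence of a bounded stem is the same for $\iota$ and $\iota\varepsilon$,
because both terms on its right-hand side change by $k$ modulo $2k$.

If $k$ is odd, the congruence of a bounded stem is solvable only if $\iota$
exchanges both neighboring pairs of twins or neither. So only $T_{\id}$ and
$T_\varepsilon$ are nonempty. In $T_{\id}$ all twists of wiener edges
vanish, and hence $T_{\id}\subset T_\varepsilon$. Taking the union thus
discards the term $\iota=\id$, which is the coloring with dashed stems. This
is rule (a).

If $k$ is even, each of the $W+B-1$ stem congruences has two solutions. On a
wiener $\{e,e'\}$, the systems for $\iota$ and $\iota\varepsilon$ together
say that $t_e+t_{e'}\equiv2t_e\equiv2t_{e'}\equiv0\pmod k$. This has the two
solutions $t_e=t_{e'}\in\{0,k/2\}$. Therefore
\[
 2^{-W-B}\,|T_\iota\cap T_{\iota\varepsilon}|
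 =2^{-W-B}\cdot2^{W+B-1}\cdot2^W=2^{W-1}.
\]
The colorings of $\iota$ and $\iota\varepsilon$ are complementary, so this
is the amount subtracted in rule (b).
\end{proof}

\begin{example}
Consider the chain of wieners with $g=1$, $\mu=(4)$ and $\nu=(2,2)$. Its
twists are $t_1,t_2\in\Z/2$ on the wiener and $t_3\in\Z/4$ on the bounded
stem. A bold wiener imposes $t_1=t_2$, and a normal one imposes nothing. The
stem imposes $2t_3=0$ if the wiener and the fork have the same color, and
$2t_3=2$ otherwise. The four solution sets have $8$, $8$, $4$ and $4$
elements, and their union is all of $T$. So this graph contributes $24/4=6$
to $\tilde H_1((4),(2,2))$ and $16/4=4$ to $H_1((4),(2,2))$, in agreement
with the computation in \cite{GMR15}.
\end{example}

\end{document}
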